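\documentclass[12pt,a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\title{Rigid cohomology over analytic bases that are not defined over $\mathbb Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{xmp}[1][Example]{\begin{trivlist} \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\nil}{\mathrm{nil}}

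\begin{document}

\maketitle

\begin{abstract}
We compute Le Stum's rigid cohomology of projective schemes over analytic bases on which the residue characteristic $p$ need not be invertible. It is a limit, with a growth condition, of truncated infinitesimal cohomology and, in the smooth case, of the Frobenius tower of crystalline cohomology. Over a field of characteristic $p$, it is finite dimensional and has the Betti numbers of \'etale cohomology modulo $p$. Over a base that joins characteristic zero to characteristic $p$, each positive slope $\lambda$ of Frobenius contributes, one degree higher than expected, a module of series with logarithmic decay of order $1/\lambda$. In particular, the finiteness theorem of the classical theory does not extend to general analytic bases.
\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

\subsection*{State of the art}

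Berthelot's rigid cohomology applies to varieties of characteristic $p$ and takes its values in a $p$-adic field. Both restrictions are removed by Le Stum in \cite{LS17} and \cite{LS22}. The variety becomes a morphism $X \to C$ of locally noetherian formal schemes, and the field becomes an analytic adic space $O$ of any characteristic. Thanks to the strong fibration theorem of \cite{LS17}, the resulting cohomology $\RG(X/O)$ can be computed on tubes.

When $O$ is defined over $\mathbb Q$, this is de Rham cohomology (\cite{LS22}) and a lot is known. Finiteness over a $p$-adic field is due to Berthelot, Gro\ss e-Kl\"onne and, with coefficients, Kedlaya (\cite{Ked06}). Lazda and P\'al (\cite{LP16}) and Liu (\cite{Liu26}) obtained finiteness theorems over the bounded Robba ring. Berthelot's conjecture on smooth proper families of varieties was proved by Ertl and Vezzani for constant coefficients (\cite{EV24}) and by Qin in general (\cite{Qin26}).

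None of these results applies when $p$ is not invertible on $O$, because the Poincar\'e lemma fails. Such bases are common, however. The analytic locus of $\mathrm{Spa}(\mathbb Z_p[[\pi]])$, which is the open unit disk together with a point of characteristic $p$, is an example, and so are the extended eigenvarieties of \cite{JN19}. It is natural to ask what the cohomology of \cite{LS17} is in this case, and whether it is still finite. We answer both questions for constant coefficients and projective morphisms.

The closest earlier result is Ogus's theorem in \cite{Ogu75}: the infinitesimal cohomology of a proper scheme of characteristic $p$ is a limit along Frobenius and only sees \'etale cohomology. Our results may be viewed as a quantitative version of his. We also borrow the divided powers of higher level and the idea of Frobenius descent from Berthelot (\cite{Ber96}, \cite{Ber00}; see also \cite{LQ97}). Rings of series with logarithmic decay go back to Dwork and Sperber (\cite{DS91}), and Kramer-Miller related the order of decay to the inverse of a slope gap in his study of slope filtrations (\cite{KM21}).

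\subsection*{The main result}

Let $\Lambda$ be a noetherian ring which is complete with respect to a regular element $\pi$. Let $A := \Lambda[1/\pi]$, $O := \mathrm{Spa}(A,\Lambda)$ and $C := \mathrm{Spec}(\Lambda/\fa)$, where $\fa$ is an ideal of definition containing $\pi$. Fix a prime $p$ and set $\Lambda_m := \Lambda/\fa^{p^m}$.

The derived limit of a tower $(M_m,\tau)$ of $\Lambda$-modules is computed by the operator $1-\tau$ on $\prod M_m$. If we allow a denominator $\pi^{o(p^m)}$ in the $m$th factor, we obtain a complex of $A$-modules $\LL(M_m)$ that we call the \emph{slow limit}. When $p \in \fa$, we denote by $X^{(m)}$ the pullback of a $C$-scheme $X$ along the map $\Lambda/\fa \to \Lambda_m/p$ given by $x \mapsto x^{p^m}$.

\begin{thmA}
Let $X$ be a projective scheme over $C$.
\begin{enumerate}
\item We always have $\RG(X/O) \simeq \LL\left(\RG_{\mathrm{inf}}(X/\Lambda, \OO/\mathcal J^{p^m})\right)$.
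\item If $p\Lambda = 0$, then $\RG(X/O) \simeq \LL\left(\RG(X^{(m)}, \OO)\right)$.
\item If $p \in \fa$ and $X$ is smooth over $C$, then $\RG(X/O) \simeq \LL\left(\RG_{\cris}(X^{(m)}/\Lambda_m)\right)$.
\end{enumerate}
In the last two cases, the transition maps are induced by the relative Frobenius.
\end{thmA}

For a constant family, these limits can be evaluated. Assume that $A$ is a domain, that $p \in \fa$ and that $\Lambda$ is an algebra over the ring $W$ of Witt vectors of a perfect field $k$. Let $K := W[1/p]$ and $\widehat A := \varprojlim A/p^n$. For $\lambda > 0$, let $A_\lambda \subset \widehat A$ be the subring of those elements that have, modulo $p^n$, a pole of order $o(p^{n/\lambda})$ in $\pi$.

If $X_0$ is a smooth projective $k$-scheme, we write $H^i_{\cris} := H^i_{\cris}(X_0/W)$ and denote by $H^i_\lambda$ the part of slope $\lambda$ of $H^i_{\cris}[1/p]$. The index $\ur$ indicates the largest submodule on which Frobenius is bijective.

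\begin{thmB}
Let $X_0$ be a smooth projective $k$-scheme and $X := X_0 \otimes_k \Lambda/\fa$.
\begin{enumerate}
\item If $p$ is invertible in $A$, then $H^i(X/O) \simeq H^i_{\cris} \otimes_W A$.
\item If $p = 0$ in $A$, then $H^i(X/O) \simeq H^i(X_0,\OO)_{\ur} \otimes_k A$. This also holds for singular $X_0$.
\item Otherwise,
\[
H^i(X/O) \simeq \left(H^i_{\cris,\ur} \otimes_W A\right) \oplus \bigoplus_{\lambda > 0} H^{i-1}_\lambda \otimes_K (A_\lambda/A),
\]
and none of the $A$-modules $A_\lambda/A$ is finitely generated.
\end{enumerate}
\end{thmB}

The first case is the classical comparison theorem and only serves as a check. The third one shows that finiteness fails for \emph{every} smooth projective variety of positive dimension. In characteristic $p$, we also prove finiteness for families over a regular base whose \'etale cohomology modulo $p$ is locally constant (corollary \ref{lisse}), and we show that it fails for a family of elliptic curves whose $p$-rank drops.

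Thus, we obtain a computation and an obstruction, and not the general finiteness theorem that one could have hoped for. We prove nothing new about finiteness over $\mathbb Q$. Also, we do not treat open varieties, nonconstant coefficients, or bases such as the bounded Robba ring for which $C$ is not closed in the formal model.

\subsection*{Content}

Section one is devoted to slow limits. In section two, we show that the ring of functions on a tube is the slow limit of the rings of functions on the infinitesimal neighborhoods, and we deduce the first part of theorem A. Section three replaces infinitesimal neighborhoods with Frobenius neighborhoods and treats characteristic $p$.

The crystalline comparison is proved in section four. An isomorphism of pro-objects would not be sufficient there, since slow limits only tolerate a \emph{bounded} shift of indices. The bound comes from an estimate on the weights in the cohomology of the additive group with divided powers of level $m$. In the last section, we evaluate the slow limit of an $F$-crystal and prove theorem B.

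\subsection*{Notations/conventions}

\begin{enumerate}
\item We keep $\Lambda, \pi, \fa, A, O, C, p$ and $\Lambda_m$ as above and write $S := \mathrm{Spf}(\Lambda)$. Then $(C \hookrightarrow S \leftarrow O)$ is an analytic convergent space in the sense of \cite{LS17}.
\item In the first two sections, $p$ only provides a scale and is not related to $\Lambda$. For example, $\Lambda = \mathbb Z[[\pi]]$ is allowed.
\item Complexes are bounded below. We consider a cosimplicial module as a complex, and we identify a multiple complex with its total complex.
\end{enumerate}

\section{Slow limits}

This section only contains elementary algebra. We define slow limits and list the situations in which they are easily computed.

\subsection{Definition}

A \emph{tower} $M$ is a sequence $(M_m)_{m \geq 0}$ of $\Lambda$-modules, or of complexes of $\Lambda$-modules, with maps $\tau \colon M_{m+1} \to M_m$. A sequence $(\nu_m)$ of natural numbers is \emph{slow} if $\nu_m/p^m \to 0$. In this case, the sequences $(\nu_{m+1})$ and $(\max_{i \leq m} \nu_i)$ are slow too.

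\begin{dfn}
Let $\Pi(M)$ be the localization of the $\Lambda^{\mathbb N}$-module $\prod_m M_m$ at all the elements $(\pi^{\nu_m})_m$ with $\nu$ slow. It has an $A$-linear endomorphism
\[
\tau \colon (\pi^{-\nu_m}x_m)_m \mapsto (\pi^{-\nu_{m+1}}\tau(x_{m+1}))_m.
\]
The \emph{slow limit} of $M$ is the complex
\[
\LL(M) := \left[\Pi(M) \xrightarrow{1-\tau} \Pi(M)\right],
\]
with the first term in degree zero. We denote its cohomology by $\LL^i(M)$.
\end{dfn}

When the $M_m$ have no $\pi$-torsion, $\Pi(M)$ is the set of sequences $(x_m)$ with $x_m \in \pi^{-\nu_m}M_m$ for some slow $\nu$. We then simply write $x_m \in \pi^{-o(p^m)}M_m$.

\begin{prop} \label{exact}
The functor $\LL$ preserves short exact sequences. If $M$ is a tower of complexes, there are exact sequences
\[
0 \to \LL^1(H^{i-1}(M)) \to \LL^i(M) \to \LL^0(H^i(M)) \to 0.
\]
Up to isomorphism in the derived category, $\LL(M)$ only depends on the objects $M_m$ and the morphisms $\tau$ in the derived category of $\Lambda$-modules.
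\end{prop}

\begin{proof}
Products and localizations are exact. Hence $\Pi$ is exact and commutes with cohomology, which gives the first two assertions. Moreover, $\Pi$ turns a sequence of quasi-isomorphisms (resp.\ homotopies) into a quasi-isomorphism (resp.\ homotopy). It is therefore defined on sequences of objects of the derived category, and $\LL(M)$ is a shifted cone of $1-\tau$.
\end{proof}

\subsection{Negligible towers}

We call a tower of modules \emph{nilpotent} if there exists $r$, independent of $m$, such that all the maps $\tau^r \colon M_{m+r} \to M_m$ are zero.

\begin{lem} \label{basic}
\begin{enumerate}
\item \label{nilp} If $M$ is a tower of complexes and each tower $H^i(M)$ is nilpotent, then $\LL(M)$ is acyclic.
\item \label{inter} Let $(I_m)$ and $(I'_m)$ be decreasing sequences of submodules of a module $N$. If there exists $r$ such that $I_{m+r} \subset I'_m$ and $I'_{m+r} \subset I_m$ for all $m$, then $\LL(I_m) \simeq \LL(I'_m)$ and $\LL(N/I_m) \simeq \LL(N/I'_m)$.
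\item \label{const} The functor $\LL^1$ vanishes on any quotient of a constant tower of modules. For the constant tower on a finite module $N$, we have $\LL(N) \simeq N[1/\pi]$.
\item \label{trunc} If $M$ is a tower of finite projective modules, then $\LL(M_m) \simeq \LL(M_m \otimes_\Lambda \Lambda_m)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a nilpotent tower, $\tau$ is nilpotent on $\Pi$ and $1-\tau$ is invertible. Assertion (\ref{nilp}) then follows from proposition \ref{exact}. Assertion (\ref{inter}) is obtained by comparing both sequences with $(I_m \cap I'_m)$.

In a constant tower, the equation $(1-\tau)x = z$ has the solution $x_m := -\sum_{i<m} z_i$. Surjectivity of $1 - \tau$ passes to quotients. If $N$ is finite, then its $\pi$-power torsion is killed by a fixed power of $\pi$, and hence by $\Pi$. We may thus assume that $N$ has no $\pi$-torsion, in which case $\LL^0(N)$ consists of the constant sequences.

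For assertion (\ref{trunc}), we have to show that $1-\tau$ is bijective on $\Pi(\fa^{p^m}M_m)$. Choose $c \geq 1$ with $\fa^c \subset \pi\Lambda$ and let $z_m \in \pi^{-\nu_m}\fa^{p^m}M_m$ with $\nu$ slow. For $i > m$, we have $p^i - p^m \geq p^i/2$, so that
\[
\tau^{i-m}(z_i) \in \pi^{e_i}\fa^{p^m}M_m \quad \text{with} \quad e_i := \lfloor p^i/2c \rfloor - \nu_i \to +\infty.
\]
The series $x_m := \sum_{i \geq m} \tau^{i-m}(z_i)$ therefore converge. They define an element $x$ of $\Pi(\fa^{p^m}M_m)$ because the $e_i$ are bounded below, and $(1-\tau)x = z$. The same estimate shows that $z = \tau z$ implies $z = 0$.
\end{proof}

\section{Tubes}

We now express the cohomology of a tube in algebraic terms and apply this to rigid cohomology.

\subsection{Functions on a tube}

Let $B$ be a $\pi$-adically complete $\Lambda$-algebra which is topologically of finite type and has no $\pi$-torsion. Let $J = (\pi, f_1, \ldots, f_s)$ be an ideal of $B$. According to section 4 of \cite{LS17}, the tube $U$ of $\mathrm V(J)$ in $\mathrm{Spa}(B[1/\pi],B)$ is the increasing union of the affinoid open subsets
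\[
U_l := \{|f_1|^l, \ldots, |f_s|^l \leq |\pi|\}.
\]

\begin{prop} \label{formal}
We have $H^i(U,\OO) = 0$ for $i > 0$ and $\LL^1(B/J^{p^m}) = 0$. Moreover, there exists an isomorphism
\[
\LL^0(B/J^{p^m}) \simeq \Gamma(U,\OO)
\]
which is functorial in the pair $(B,J)$.
\end{prop}

\begin{proof}
By Huber's theorems A and B (recalled in section 2 of \cite{LS17}), a coherent sheaf $\mathcal F$ on $U$ is acyclic on each $U_l$ and is associated there to a finite module. Since $B[1/\pi]$ is dense in $\OO(U_l)$, the restriction maps $\mathcal F(U_{l+1}) \to \mathcal F(U_l)$ have dense image. The Mittag-Leffler theorem for complete metrizable groups then shows that $\mathcal F$ is acyclic on $U$. The vanishing of $\LL^1$ comes from lemma \ref{basic} (\ref{const}).

For a finite $B$-module $N$, set
\[
F(N) := \LL^0(N/J^{p^m}N) \quad \text{and} \quad G(N) := \Gamma(U, N \otimes_B \OO).
\]
We just saw that $G$ is right exact. If $N' \subset N$, then the tower $(N' \cap J^{p^m}N)/J^{p^m}N'$ is nilpotent by the Artin--Rees lemma. Since $\LL^1(N'/J^{p^m}N') = 0$, it follows that $F$ is exact.

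An element of $F(N)$ is represented by some $x \in \Pi(N)$ with $(1-\tau)x \in \Pi(J^{p^m}N)$. On $U_l$, a fixed power of $J$ is contained in $\pi$ times a ring of definition. Hence, any sequence coming from $\Pi(J^{p^m}N)$ tends to zero in the Banach module $N \otimes_B \OO(U_l)$. The sequence $(x_m)$ therefore converges on each $U_l$, and its limit does not depend on the representative. This defines a natural map $F(N) \to G(N)$, and we have to show that it is bijective for $N = B$.

We may see $B$ as a finite module over $B' := B\langle T_1, \ldots, T_s\rangle$ via $T_i \mapsto f_i$. Replacing $(B,J)$ with $B'$ and $J' := (\pi, T_1, \ldots, T_s)$ changes neither $F(B)$ nor $G(B)$. Since both functors are right exact, it is sufficient to treat the module $B'$ itself. Denote by $v$ the $\pi$-adic order on $B[1/\pi]$. Then $J'^n$ consists of the series $\sum b_\alpha T^\alpha \in B'$ with $v(b_\alpha) \geq n - |\alpha|$, and $G(B')$ is the ring of functions on the open unit polydisc:
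\[
G(B') = \left\{\sum b_\alpha T^\alpha \colon b_\alpha \in B[1/\pi],\ v(b_\alpha) \geq -o(|\alpha|)\right\}.
\]
The truncations $x_m := \sum_{|\alpha| < p^m} b_\alpha T^\alpha$ of such a series define a preimage in $F(B')$, which proves surjectivity.

For injectivity, assume that $x_m \in \pi^{-\nu_m}B'$ and $x_m - x_{m+1} \in \pi^{-\nu_m}J'^{p^m}$ with $\nu$ slow, and that $x_m \to 0$. Then $x_m = \sum_{i \geq m}(x_i - x_{i+1})$, and the coefficient of $T^\alpha$ in $x_m$ has order at least $\min_{i \geq m}(p^i - \nu_i) - |\alpha|$. For large $m$, this minimum is $p^m - \nu_m$, so that $x_m \in \pi^{-\nu_m}J'^{p^m}$. Since $\pi \in J'$, the same holds for all $m$ once we increase finitely many $\nu_m$. Thus $x$ vanishes in $F(B')$.
\end{proof}

\subsection{Rigid cohomology} \label{setup}

Let $X$ be a projective scheme over $C$. We denote by $\RG(X/O)$ the cohomology of the structural sheaf of the overconvergent site $(X/O)^\dagger$ of \cite{LS22}.

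Fix a closed embedding of $X$ into $P := \mathbb P^N_S$. Embed $X$ diagonally into the product $P(n)$ of $n+1$ copies of $P$ over $S$, and let $]X[_{P(n)}$ be its tube in the generic fiber of $P(n)$. We need the following facts from sections 1 and 2 of \cite{LS22}. The object $(X,\mathbb P^N_O)$ covers the final object of $(X/O)^\dagger$; this is where the strong fibration theorem is used. Its powers are given by the embeddings $X \hookrightarrow P(n)$. Finally, the cohomology of such an object is the cohomology of its tube. Together, they give
\begin{equation} \label{cech}
\RG(X/O) \simeq \RG(]X[_{P(\bullet)}, \OO).
\end{equation}
Nothing else about the site will be used.

Choose a finite affine open covering $P = \bigcup P_i$. For a nonempty set of indices $I$, let $P_I := \bigcap_{i \in I} P_i$, write $P_I(n) = \mathrm{Spf}(B_I(n))$, and let $J \subset B_I(n)$ be the ideal of $X \cap P_I$. Using the alternating \v Cech differential in $I$ and the cosimplicial one in $n$, we obtain the \v Cech--Alexander complex
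\[
\RG_{\mathrm{inf}}(X/\Lambda, \OO/\mathcal J^{p^m}) := \bigoplus_I B_I(\bullet)/J^{p^m}.
\]
It computes the truncated infinitesimal cohomology of \cite{Gro68}, hence the notation.

\begin{thm} \label{inf}
For any projective scheme $X$ over $C$, we have
\[
\RG(X/O) \simeq \LL\left(\RG_{\mathrm{inf}}(X/\Lambda, \OO/\mathcal J^{p^m})\right).
\]
\end{thm}

\begin{proof}
The tube $]X[_{P(n)}$ is the generic fiber of the completion of $P(n)$ along $X$. It is therefore covered by the tubes of $X \cap P_i$ in $P_i(n)$, whose intersections are the tubes of $X \cap P_I$ in $P_I(n)$. By proposition \ref{formal}, these are acyclic, and their rings of functions map quasi-isomorphically to $\LL(B_I(n)/J^{p^m})$, functorially in $I$ and $n$. We conclude with \eqref{cech}, since each total degree only involves finitely many terms.
\end{proof}

\section{Frobenius}

From now on, we assume that $p \in \fa$. Powers of an ideal may then be compared with Frobenius powers.

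\subsection{Frobenius neighborhoods}

Recall that $X^{(m)}$ is the pullback of $X$ along $x \mapsto x^{p^m} \colon \Lambda/\fa \to \Lambda_m/p$. The target of its relative Frobenius is $X^{(m+1)} \otimes \Lambda_m/p$. This provides a morphism $X^{(m)} \to X^{(m+1)}$ over $\Lambda_{m+1} \to \Lambda_m$.

\begin{dfn}
We denote by $Z_m(n)$ the closed subscheme of $P(n) \otimes \Lambda_m$ whose ideal $J_m$ is generated by $p$ and all the $f^{p^m}$ with $f \in J$.
\end{dfn}

\begin{lem} \label{nerve}
Let $F^m$ be the $m$th relative Frobenius of $P(n) \otimes \Lambda_m/p$. Then $Z_m(n)$ is the inverse image of the diagonally embedded $X^{(m)}$ under $F^m$. In particular, $Z_m(0) \to X^{(m)}$ is a finite faithfully flat homeomorphism and $Z_m(\bullet)$ is its \v Cech nerve.
\end{lem}

\begin{proof}
In an affine chart, an equation $f = \sum a_\alpha T^\alpha$ of $X$ gives the equation $\sum a_\alpha^{p^m}T^\alpha$ of $X^{(m)}$, whose pullback under $F^m$ is $f^{p^m}$. The other assertions follow because $F^m$ is a finite flat homeomorphism and is compatible with products.
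\end{proof}

The inclusions $Z_m(n) \subset Z_{m+1}(n)$ lie over the morphism $X^{(m)} \to X^{(m+1)}$.

\subsection{Bases of positive characteristic}

No smoothness assumption is needed when $p$ vanishes on the base.

\begin{thm} \label{charp}
If $p\Lambda = 0$ and $X$ is a projective scheme over $C$, then
\[
\RG(X/O) \simeq \LL\left(\RG(X^{(m)},\OO)\right).
\]
\end{thm}

\begin{proof}
If the ideal $J \subset B_I(n)$ has $s$ generators, then $J^{sp^m}$ is contained in the ideal generated by their $p^m$th powers. The kernels of the surjections $(B_I(n) \otimes \Lambda_m)/J_m \to B_I(n)/J^{p^m}$ therefore form a nilpotent tower. By theorem \ref{inf} and lemma \ref{basic} (\ref{nilp}), $\RG(X/O)$ is the slow limit of the complexes $\RG(Z_m(\bullet),\OO)$. Lemma \ref{nerve} and faithfully flat descent identify them with $\RG(X^{(m)},\OO)$.
\end{proof}

\begin{cor} \label{lisse}
Let $R$ be a regular noetherian $\mathbb F_p$-algebra, $\Lambda := R[[\pi]]$ and $\fa := (\pi)$. Let $f \colon X \to \mathrm{Spec}(R)$ be a projective morphism such that all the \'etale sheaves $\mathrm R^if_*\mathbb F_p$ are locally constant. Then
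\[
H^i(X/O) \simeq U^i \otimes_R A,
\]
where $U^i$ is the finite projective $R$-module of global sections of $\mathrm R^if_*\mathbb F_p \otimes \OO$. In particular, if $R$ is a field with algebraic closure $\overline R$, then
\[
\dim_A H^i(X/O) = \dim_{\mathbb F_p} H^i_{\mathrm{et}}(X_{\overline R}, \mathbb F_p).
\]
\end{cor}

\begin{proof}
The natural map $U^i \to V^i := H^i(X,\OO)$ commutes with Frobenius and becomes bijective on the direct limits along Frobenius. This is the compatibility of the Riemann--Hilbert functor with proper direct images (\cite{BL19}, section 10). Its kernel and cokernel are finite modules, on which Frobenius is therefore nilpotent.

The Frobenius $F$ of $R$ is flat. Hence the functor $V \mapsto (F^{m*}V \otimes_R \Lambda_m)_m$ is exact, and it sends $V^i$ to the tower $H^i(X^{(m)},\OO)$. By lemma \ref{basic} (\ref{nilp}), this tower has the same slow limit as $(F^{m*}U^i \otimes_R \Lambda_m)_m$. Since $F^*U^i \to U^i$ is an isomorphism, parts (\ref{const}) and (\ref{trunc}) of the same lemma show that this limit is $U^i \otimes_R A$ in degree zero. It remains to apply theorem \ref{charp} and proposition \ref{exact}.
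\end{proof}

\begin{xmp}
The local constancy hypothesis cannot be dropped. Let $\mathrm{Spec}(R)$ be a smooth connected curve over an algebraically closed field $k$, and $X$ an elliptic curve over $R$ with $H^1(X,\OO)$ free. Assume that the Hasse invariant $h \in R$ is neither zero nor invertible, and let $Z := \mathrm V(h)$.

The tower $H^1(X^{(m)},\OO)$ is $(\Lambda_m)$ with $\tau$ equal to multiplication by $h^{p^m}$. Multiplication by $h^{s_m}$, where $s_m := (p^m-1)/(p-1)$, embeds it into the tower $(\Lambda_m)$ with its usual projections. The cokernel is $\Lambda/(\pi^{p^m}, h^{s_m})$. By lemma \ref{basic} (\ref{inter}) and proposition \ref{formal}, its slow limit is the ring of functions on the tube $]Z[$ in $O$. We obtain
\[
H^0(X/O) = A, \quad H^1(X/O) = 0 \quad \text{and} \quad H^2(X/O) = \Gamma(]Z[,\OO)/A.
\]
The tube $]Z[$ is a nonempty finite union of open unit disks over $k((\pi))$. It carries unbounded functions, and these are not integral over $A$. Hence $H^2(X/O)$ is not finitely generated.
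\end{xmp}

\section{Divided powers}

In this section, $X$ is smooth and projective over $C$. When $p\Lambda \neq 0$, we have to thicken the schemes $Z_m(n)$, and we do this with divided powers. They are always assumed to be compatible with the canonical divided powers on $p\Lambda_m$.

\subsection{A \v Cech--Alexander complex}

We denote by $D_m(n)$ the divided power envelope of $J_m$ in $\OO_{P(n)} \otimes \Lambda_m$. The universal property of the envelope provides transition maps $D_{m+1}(n) \to D_m(n)$. Since the image of $J_m$ in $\OO_{P(n)}/J^{p^m}$ is generated by $p$, it also provides a morphism of cosimplicial towers
\[
\theta \colon D_m(\bullet) \to \OO_{P(\bullet)}/J^{p^m}.
\]
The next statement is a form of Berthelot's Frobenius descent.

\begin{prop} \label{descent}
There exist isomorphisms $\RG(X, D_m(\bullet)) \simeq \RG_{\cris}(X^{(m)}/\Lambda_m)$ under which the transition maps are induced by $X^{(m)} \to X^{(m+1)}$.
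\end{prop}

\begin{proof}
The cohomology of the structural sheaf may be computed on the big crystalline site with the fppf topology, and its cohomology on an object $(U,T)$ is $\RG(T,\OO_T)$ (\cite{BBM82}, section 1.1). By lemma \ref{nerve}, the thickening $E(n)$ of $Z_m(n)$ defined by $D_m(n)$ is an object of this site for $X^{(m)}/\Lambda_m$.

Let $(U,T)$ be any object, with structural map $u \colon U \to X^{(m)}$. A morphism $(U,T) \to E(n)$ is the same thing as $n+1$ morphisms $g_j \colon T \to \mathbb P^N_{\Lambda_m}$ such that $F^m \circ g_{j|U} = u$. Thus $E(n)$ is the $(n+1)$st power of $E(0)$. Moreover, such a morphism $g_0$ exists fppf locally on $T$: in an affine chart, lift the coordinates of $u$ to $\OO_T$ and adjoin their $p^m$th roots. Hence $E(0)$ covers the final object, and its \v Cech nerve computes the cohomology. The last assertion follows by functoriality, because $Z_m(n) \subset Z_{m+1}(n)$ lies over $X^{(m)} \to X^{(m+1)}$.
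\end{proof}

\subsection{The additive group of level $m$}

We need a vanishing result that is uniform in $m$. Fix $d \geq 0$ and consider the cosimplicial ring of functions on the nerve of $\mathbb G_a^d$. In degree $n$, this is $\mathbb Z_{(p)}[\xi_1, \ldots, \xi_n]$, where each $\xi_j$ is a $d$-tuple of variables. For a multiindex $\alpha$, write
\[
\xi^{\{\alpha\}} := \xi^\alpha / \lfloor \alpha/p^m \rfloor!,
\]
with the usual componentwise conventions. These elements form a basis of the divided power envelope $\Gamma_m(n)$ of the ideal generated by $p$ and the $p^m$th powers of the variables. Indeed, this envelope is obtained from a divided power polynomial ring in variables $\eta$ by the flat base change $\eta = \xi^{p^m}$.

The cosimplicial maps preserve these ideals. Thus $\Gamma_m(\bullet)$ is a cosimplicial ring, which is graded by the \emph{weight} $|\alpha|$.

\begin{lem} \label{weights}
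The weights that occur in $H^i(\Gamma_m(\bullet)/p)$ are at most $ip^m$.
\end{lem}

\begin{proof}
In each weight, $\Gamma_m(\bullet)/p$ is dual to the bar complex of the graded dual algebra $\mathcal D$ of the coalgebra $\Gamma_m(1)/p$. We therefore have to bound the weights in $\mathrm{Tor}_i^{\mathcal D}(\mathbb F_p,\mathbb F_p)$. By the K\"unneth formula, we may assume that $d = 1$.

Then $\mathcal D$ is the reduction modulo $p$ of the subring of $\mathbb Q[\partial]$ with basis $\lfloor a/p^m \rfloor!\,\partial^a/a!$ for $a \geq 0$. Set $\partial_s := \partial^{p^s}/p^s!$ for $0 \leq s \leq m$. If $a = \sum_{s<m} a_sp^s + qp^m$ with $0 \leq a_s < p$, then Legendre's formula gives
\[
v_p(a!) = \sum_{s<m} a_s v_p(p^s!) + qv_p(p^m!) + v_p(q!).
\]
The basis element of weight $a$ is therefore a unit multiple of $\partial_0^{a_0} \cdots \partial_{m-1}^{a_{m-1}}\partial_m^q$. Also, $\partial_s^p$ is a unit multiple of $p\partial_{s+1}$ for $s < m$. Hence
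\[
\mathcal D \simeq \mathbb F_p[\partial_0, \ldots, \partial_m]/(\partial_0^p, \ldots, \partial_{m-1}^p).
\]
For the factor $\mathbb F_p[\partial_s]/\partial_s^p$, the group $\mathrm{Tor}_{2e}$ has weight $ep^{s+1}$ and $\mathrm{Tor}_{2e+1}$ has weight $ep^{s+1} + p^s$. For the factor $\mathbb F_p[\partial_m]$, the only higher Tor is $\mathrm{Tor}_1$, of weight $p^m$. All these weights satisfy the bound, and we use the K\"unneth formula again.
\end{proof}

Let now $\mathrm{Spf}(R)$ be a smooth affine formal $S$-scheme with \'etale coordinates $t = (t_1, \ldots, t_d)$. We apply the construction of $D_m(\bullet)$ to the embedding $\mathrm{Spec}(R/\fa R) \hookrightarrow \mathrm{Spf}(R)$. The completion of the $(n+1)$st power of $\mathrm{Spf}(R)$ along the diagonal has ring $R[[\xi_1, \ldots, \xi_n]]$. Here $R$ comes from the factor of index $0$, and $\xi_j$ is the difference of the coordinates of the factors $j$ and $j-1$. We have $J = (\fa,\xi)$ and
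\[
D_m(n) = (R \otimes_\Lambda \Lambda_m) \otimes_{\mathbb Z_{(p)}} \Gamma_m(n).
\]
The coface maps extend those of $\Gamma_m(\bullet)$. They are all $R$-linear, except for the one of index $0$, which acts on $R$ by Taylor expansion in $\xi_1$. Hence the $R$-submodules $\Fil^jD_m(n)$ spanned by the $\xi^{\{\alpha\}}$ with $|\alpha| \geq j$ form a subcomplex. The transition maps $D_{m+1}(n) \to D_m(n)$ preserve $\Fil^j$, because they come from the graded inclusions $\Gamma_{m+1}(n) \subset \Gamma_m(n)$.

\begin{lem} \label{vanish}
We have $H^i(\Fil^jD_m(\bullet)) = 0$ whenever $j > ip^m$.
\end{lem}

\begin{proof}
The terms of this complex are flat over $\Lambda_m$, and the $\fa$-adic filtration of $\Lambda_m$ is finite. It is therefore sufficient to prove the vanishing after tensoring with an arbitrary $\Lambda/\fa$-module.

Let $R'$ be the $\Lambda/\fa$-subalgebra of $R/\fa R$ generated by the $p^{m+1}$st powers. Then $R/\fa R$ is free over $R'$ on the monomials $t^\beta$ with $0 \leq \beta_1, \ldots, \beta_d < p^{m+1}$. In $D_m(n)/\fa$, the $p^{m+1}$st power of each variable $\xi$ vanishes. All the coface maps are therefore $R'$-linear modulo $\fa$, and
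\[
\Fil^jD_m(\bullet) \otimes_\Lambda \Lambda/\fa = R' \otimes_{\mathbb F_p} E^\bullet \quad \text{with} \quad E^n := \bigoplus_\beta t^\beta \, (\Gamma_m(n)/p)_{\geq j}.
\]
The complex $E^\bullet$ has a finite increasing filtration by $|\beta|$, since the Taylor expansion of $t^\beta$ is $(t+\xi_1)^\beta$. Its graded pieces are sums of copies of $(\Gamma_m(\bullet)/p)_{\geq j}$. Lemma \ref{weights} then gives $H^i(E^\bullet) = 0$, and this persists after tensoring with any $\mathbb F_p$-vector space.
\end{proof}

\subsection{The comparison theorem}

We can now show that $\theta$ induces an isomorphism on slow limits.

\begin{thm} \label{cris}
If $p \in \fa$ and $X$ is smooth and projective over $C$, then
\[
\RG(X/O) \simeq \LL\left(\RG_{\cris}(X^{(m)}/\Lambda_m)\right).
\]
\end{thm}

\begin{proof}
Choose the covering of section \ref{setup} in such a way that each $X \cap P_i$ has \'etale coordinates over $C$. By theorem \ref{inf} and proposition \ref{descent}, and because the covering is finite, it is sufficient to prove for each $I$ that
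\[
\theta \colon \Gamma(X \cap P_I, D_m(\bullet)) \to B_I(\bullet)/J^{p^m}
\]
induces a quasi-isomorphism on slow limits. Let $Y := X \cap P_I$.

We first change the embedding. Any element $x$ of a divided power ideal in a $\Lambda_m$-algebra satisfies $x^{p^{m+1}} = 0$, so that $D_m(n)$ is killed by a power of $J$. The source and the target of $\theta$, as well as $\theta$ itself, therefore depend functorially on the completion of $P_I(n)$ along $Y$. These completions form the \v Cech nerve of the completion $Q$ of $P_I$ along $Y$, in the category of formal thickenings of $Y$ over $S$.

On the other hand, $Y$ lifts to a smooth affine formal $S$-scheme $\mathrm{Spf}(R)$ with \'etale coordinates. By formal smoothness, there exist morphisms of thickenings $Q \to \mathrm{Spf}(R)$ and $\mathrm{Spf}(R) \to Q$. Any two morphisms between the same objects induce homotopic maps on \v Cech nerves. The two nerves are thus homotopy equivalent, and we may replace $P_I$ with $\mathrm{Spf}(R)$.

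Now $\theta$ is the composite of two surjections
\[
D_m(\bullet) \to R[[\xi]]/(\fa^{p^m} + (\xi)^{p^m}) \to R[[\xi]]/J^{p^m}.
\]
The kernels of the second ones form a nilpotent tower, because $J^{2p^m} \subset \fa^{p^m} + (\xi)^{p^m}$. The kernel of the first one is $\Fil^{p^m}D_m(\bullet)$. Fix $i$ and choose $r$ with $p^r > i$. For all $m$, the map $\tau^r$ factors as
\[
H^i(\Fil^{p^{m+r}}D_{m+r}(\bullet)) \to H^i(\Fil^{p^{m+r}}D_m(\bullet)) \to H^i(\Fil^{p^m}D_m(\bullet)),
\]
and the middle term is zero by lemma \ref{vanish}. By lemma \ref{basic} (\ref{nilp}), both kernels have an acyclic slow limit.
\end{proof}

\section{Slopes}

In this last section, we assume that $A$ is a domain and that $\Lambda$ is a $W$-algebra, and we still have $p \in \fa$. We denote by $\sigma$ the Frobenius of $W$.

\subsection{Logarithmic decay}

Assume here that $p \neq 0$ in $A$. The finite $\Lambda$-module $(pA \cap \Lambda)/p\Lambda$ is killed by some power $\pi^c$. By induction on $n$, it follows that
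\begin{equation} \label{strict}
p^nA \cap \pi^{-e}\Lambda \subset \pi^{-e-cn}p^n\Lambda \quad \text{for all } n, e \geq 0.
\end{equation}
In other words, the cost of a division by $p^n$ is linear in $n$.

\begin{dfn}
For $x \in \widehat A = \varprojlim A/p^n$, let $w_n(x)$ be the least $e \geq 0$ such that $x \in \pi^{-e}\Lambda + p^n\widehat A$. For $\lambda > 0$, we set
\[
A_\lambda := \{x \in \widehat A \colon w_n(x) = o(p^{n/\lambda})\}.
\]
\end{dfn}

This is an $A$-subalgebra of $\widehat A$. If $p$ is not invertible in $A$, then Krull's intersection theorem gives $\bigcap p^nA = 0$, so that $A \subset A_\lambda$.

\begin{xmp}
Let $\Lambda$ be the $\pi$-adic completion of $W[[\pi]][u]/(\pi u - p)$. Then $O$ is the neighborhood $|p| \leq |\pi| \neq 0$ of the analytic point of characteristic $p$ in $\mathrm{Spa}(W[[\pi]])$. We have $A/p = k((\pi))$, and $\widehat A$ is the Amice ring of all series $\sum_{j \in \mathbb Z} a_j\pi^j$ with $a_j \in W$ and $a_j \to 0$ for $j \to -\infty$. Such a series belongs to $A_\lambda$ if and only if
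\[
v_p(a_{-j}) - \lambda \log_p j \to +\infty \quad \text{for } j \to +\infty.
\]
\end{xmp}

\begin{prop} \label{rankone}
Let $\lambda > 0$ and $n_m := \lfloor \lambda m \rfloor$, and consider the tower $M := (p^{n_m}\Lambda)_m$ with the inclusions as transition maps. Then $p$ acts invertibly on the cohomology of $\LL(M)$. If $p$ is invertible in $A$, then $\LL(M) \simeq A$. Otherwise,
\[
\LL^0(M) = 0 \quad \text{and} \quad \LL^1(M) \simeq A_\lambda/A.
\]
\end{prop}

\begin{proof}
The first assertion holds because $M$ has no $p$-torsion and $M/p$ is nilpotent. Since the sequence $(cn_m)$ is slow, \eqref{strict} shows that
\begin{equation} \label{descr}
\Pi(M) = \{(x_m) \colon x_m \in p^{n_m}A \ \text{and}\ x_m \in \pi^{-o(p^m)}\Lambda\}.
\end{equation}
If $p$ is invertible in $A$, then this is $\Pi(\Lambda)$, and we apply lemma \ref{basic} (\ref{const}).

Otherwise, $\LL^0(M) \subset \bigcap p^nA = 0$. For $z \in \Pi(M)$, the sum $s(z) := \sum z_m$ converges $p$-adically in $\widehat A$. Modulo $p^n$, only the terms with $m < n/\lambda$ contribute, and it follows that $s(z) \in A_\lambda$. Moreover, $s((1-\tau)x) = x_0 \in A$. We obtain a map $\LL^1(M) \to A_\lambda/A$.

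If $s(z) \in A$, then $x_m := s(z) - \sum_{i<m} z_i$ lies in $A \cap p^{n_m}\widehat A = p^{n_m}A$. By \eqref{descr}, this defines an element $x$ of $\Pi(M)$, and $(1-\tau)x = z$. Our map is thus injective.

Given $y \in A_\lambda$, choose $y_m \in \pi^{-w_{n_m}(y)}\Lambda$ congruent to $y$ modulo $p^{n_m}$. Since $w_{n_m}(y) = o(p^m)$, the differences $z_m := y_{m+1} - y_m$ define an element of $\Pi(M)$, and $s(z) = y - y_0$. This proves surjectivity.
\end{proof}

\begin{lem} \label{infinite}
If $p$ is not invertible in $A$, then the $A$-module $A_\lambda/A$ is not finitely generated.
\end{lem}

\begin{proof}
Assume that it is. Since it is $p$-divisible, it is killed by $1+pa$ for some $a \in A$. Any $x \in A_\lambda$ then has the form $y\sum_n(-pa)^n$ with $y \in A$, so that $w_n(x) = O(n)$.

Apply this to $x := \sum_n p^n\pi^{-n^3}$, which belongs to $A_\lambda$. For large $n$, we have $w_{n+1}(x) \leq (n-1)^3$. There exists therefore $b \in A$ such that
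\[
p^n(\pi^{-n^3} + pb) \in \pi^{-(n-1)^3}\Lambda.
\]
By \eqref{strict}, we get $1 + pb\pi^{n^3} \in \pi^{n^3 - (n-1)^3 - cn}\Lambda$, which is contained in $\pi\Lambda$ for large $n$. Then $pb\pi^{n^3}$ is a unit of $\Lambda$, and $p$ is invertible in $A$. This is a contradiction.
\end{proof}

\subsection{Constant families}

It remains to put the pieces together. Recall that a finite $W$-module $H$ with a $\sigma$-linear endomorphism $\Phi$ has a functorial decomposition $H = H_{\ur} \oplus H_{\nil}$, where $\Phi$ is bijective on the first factor and topologically nilpotent on the second.

\begin{proof}[Proof of theorem B]
Assume first that $p = 0$ in $A$, with $X_0$ possibly singular. Then
\[
H^i(X^{(m)},\OO) = \sigma^{m*}H^i(X_0,\OO) \otimes_k \Lambda_m.
\]
The nilpotent factor of $H^i(X_0,\OO)$ gives a nilpotent tower. The other factor has slow limit $H^i(X_0,\OO)_{\ur} \otimes_k A$ by parts (\ref{const}) and (\ref{trunc}) of lemma \ref{basic}. The second assertion follows from theorem \ref{charp} and proposition \ref{exact}.

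Assume now that $p \neq 0$ in $A$, so that $\Lambda$ is flat over $W$. To a pair $(H,\Phi)$ as above, we associate the tower $T(H) := (\sigma^{m*}H \otimes_W \Lambda)_m$ whose transition maps are induced by $\Phi$. This is an exact functor.

Represent $\RG_{\cris}(X_0/W)$ by a bounded complex $N$ of finite free $W$-modules, and its Frobenius by a $\sigma$-linear endomorphism $\Phi$ of $N$. Crystalline base change (\cite{BO78}, theorems 7.8 and 7.24) provides isomorphisms
\[
\RG_{\cris}(X^{(m)}/\Lambda_m) \simeq \sigma^{m*}N \otimes_W \Lambda_m
\]
which are compatible with Frobenius. By theorem \ref{cris}, proposition \ref{exact} and lemma \ref{basic} (\ref{trunc}), we have
\[
\RG(X/O) \simeq \LL(T(N_{\ur})) \oplus \LL(T(N_{\nil})).
\]
The tower $T(N_{\ur})$ is isomorphic to a constant one. The first summand is therefore $N_{\ur} \otimes_W A$, with cohomology $H^i_{\cris,\ur} \otimes_W A$.

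For the second summand, we compute $\LL(T(H))$ for $H := H^i_{\cris,\nil}$. Frobenius is bijective on $H[1/p] = \bigoplus_{\lambda > 0} H^i_\lambda$. Let $H_\lambda$ be the intersection of $H^i_\lambda$ with the image $H'$ of $H$ in $H[1/p]$. The torsion submodule of $H$ and the quotient $H'/\bigoplus H_\lambda$ have finite length, and $\Phi$ is nilpotent on them. They give nilpotent towers, so that
\[
\LL(T(H)) \simeq \bigoplus_{\lambda > 0} \LL(T(H_\lambda)).
\]
Using $\Phi^m$, we identify $T(H_\lambda)$ with the decreasing sequence of submodules $\Phi^m(H_\lambda) \otimes_W \Lambda$ of $H_\lambda \otimes_W \Lambda$. Since $H_\lambda$ is isoclinic of slope $\lambda$, there exists a constant $e$ such that, for all $m$,
\[
p^{\lfloor \lambda m \rfloor + e}H_\lambda \subset \Phi^m(H_\lambda) \subset p^{\lfloor \lambda m \rfloor - e}H_\lambda.
\]
As $\lambda > 0$, lemma \ref{basic} (\ref{inter}) applies and gives
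\[
\LL(T(H_\lambda)) \simeq H_\lambda \otimes_W \LL(p^{\lfloor \lambda m \rfloor}\Lambda).
\]
By proposition \ref{rankone}, this is $H^i_\lambda \otimes_K A$ in degree zero if $p$ is invertible in $A$, and $H^i_\lambda \otimes_K (A_\lambda/A)$ in degree one otherwise. The exact sequences of proposition \ref{exact} then give the first and the third formulas. The last assertion is lemma \ref{infinite}.
\end{proof}

\begin{cor}
Let $X_0$ be a smooth projective $k$-variety of dimension $d > 0$. The cohomology of $X/O$ is finitely generated over $A$ if and only if $p$ is either zero or invertible in $A$.
\end{cor}

\begin{proof}
The condition is sufficient by the first two cases of theorem B. In the third case, $H^{2d}_{\cris}[1/p]$ is nonzero and has slope $d$. Hence $A_d/A$ is a direct summand of $H^{2d+1}(X/O)$.
\end{proof}

\begin{xmp}
For the projective line, we always have $H^0 = A$, and the only other possibly nonzero groups are the following:
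\[
\begin{array}{c|ccc}
& p \text{ invertible} & p = 0 & \text{otherwise} \\ \hline
H^2(X/O) & A & 0 & 0 \\
H^3(X/O) & 0 & 0 & A_1/A.
\end{array}
\]
The Chern class of $\OO(1)$ is built from the series $\log(1+\xi)$, and no nonzero multiple of this series has its coefficients in $A$ in the last case. The class appears on any affinoid subdomain where $p$ is invertible. Thus base change fails together with finiteness.
\end{xmp}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{BBM82}

\bibitem[BBM82]{BBM82} P. Berthelot, L. Breen and W. Messing. \emph{Th\'eorie de Dieudonn\'e cristalline II}. Lecture Notes in Mathematics 930. Springer, 1982.

\bibitem[Ber96]{Ber96} P. Berthelot. $\mathcal D$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini. \emph{Ann. Sci. \'Ecole Norm. Sup.} 29 (1996).

\bibitem[Ber00]{Ber00} P. Berthelot. $\mathcal D$-modules arithm\'etiques II. Descente par Frobenius. \emph{M\'em. Soc. Math. France} 81 (2000).

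\bibitem[BL19]{BL19} B. Bhatt and J. Lurie. A Riemann--Hilbert correspondence in positive characteristic. \emph{Camb. J. Math.} 7 (2019).

\bibitem[BO78]{BO78} P. Berthelot and A. Ogus. \emph{Notes on crystalline cohomology}. Princeton University Press, 1978.

\bibitem[DS91]{DS91} B. Dwork and S. Sperber. Logarithmic decay and overconvergence of the unit root and associated zeta functions. \emph{Ann. Sci. \'Ecole Norm. Sup.} 24 (1991).

\bibitem[EV24]{EV24} V. Ertl and A. Vezzani. Berthelot's conjecture via homotopy theory. Preprint, 2024.

\bibitem[Gro68]{Gro68} A. Grothendieck. Crystals and the de Rham cohomology of schemes. In \emph{Dix expos\'es sur la cohomologie des sch\'emas}. North-Holland, 1968.

\bibitem[JN19]{JN19} C. Johansson and J. Newton. Extended eigenvarieties for overconvergent cohomology. \emph{Algebra Number Theory} 13 (2019).

\bibitem[Ked06]{Ked06} K. S. Kedlaya. Finiteness of rigid cohomology with coefficients. \emph{Duke Math. J.} 134 (2006).

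\bibitem[KM21]{KM21} J. Kramer-Miller. Slope filtrations of $F$-isocrystals and logarithmic decay. \emph{Math. Res. Lett.} 28 (2021).

\bibitem[Liu26]{Liu26} Y. Liu. Semistable reduction theorem for overconvergent $F$-isocrystals over Laurent series fields. arXiv:2604.17799, 2026.

\bibitem[LP16]{LP16} C. Lazda and A. P\'al. \emph{Rigid cohomology over Laurent series fields}. Springer, 2016.

\bibitem[LQ97]{LQ97} B. Le Stum and A. Quir\'os. Transversal crystals of finite level. \emph{Ann. Inst. Fourier} 47 (1997).

\bibitem[LS17]{LS17} B. Le Stum. Rigid cohomology of locally noetherian formal schemes. Part 1: Geometry. arXiv preprint, 2017.

\bibitem[LS22]{LS22} B. Le Stum. Rigid cohomology of locally noetherian schemes. Part 2: Crystals. arXiv:2209.07875, 2022.

\bibitem[Ogu75]{Ogu75} A. Ogus. Cohomology of the infinitesimal site. \emph{Ann. Sci. \'Ecole Norm. Sup.} 8 (1975).

\bibitem[Qin26]{Qin26} J. Qin. The arithmetic de Rham stack. arXiv:2608.20203, 2026.

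\end{thebibliography}

\end{document}
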